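\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\CC}{\mathcal C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pv}{\operatorname{p.v.}}
\begin{document}

\title{Confining Dilatons from Meson Masses:\\ An Inversion Formula Beyond WKB in Holographic QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In bottom-up holographic QCD, the Rydberg-Klein-Rees (RKR) method estimates the leading large-$z$ power of the dilaton from a radial Regge trajectory. We replace this estimate by a formula whose error tends to zero,
$\Phi(z)=\max_m\{2zM_m-4\sum_{n<m}\arccosh(M_m/M_n)\}-\log(2\pi zM_*)+o(1)$,
where $M_*$ is the maximizing mass. We prove it for every monotone asymptotically AdS background whose vector masses follow a regular trajectory and whose decay constants obey local quark-hadron duality. Without monotonicity it holds after a local average of $e^\Phi$. No ansatz for the dilaton and no WKB approximation is used. For $M_n^2=a(n+b)^\nu$ with any $0<\nu<2$ we obtain $\Phi=(\kappa z)^{2-\alpha}+\xi\log\kappa z+\Phi_0+o(1)$, with $\xi$ and $\Phi_0$ in closed form. The intercept $b$, which the RKR inversion discards, fixes $\xi$. With no assumption on the decay constants, the same expression bounds the growth of the dilaton from below. Masses alone do not fix this growth: we construct smooth dilatons with exactly the same spectrum and a larger scale or exponent.
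\end{abstract}
\maketitle

\section{Introduction}

The AdS/CFT correspondence \cite{Maldacena} turns spectral questions about a strongly coupled gauge theory into boundary value problems in five dimensions. In bottom-up models, confinement is encoded in a dilaton $\Phi(z)$. The softwall choice $\Phi=\kappa^2z^2$ gives linear radial trajectories \cite{KKSS}. Heavy quarkonia are better described by $M_n^2=a(n+b)^\nu$ with $\nu<1$, which motivated the profile $\Phi=(\kappa z)^{2-\alpha}$ \cite{MCV20}.

Martin Contreras and Vega \cite{MCV25}, following Ref.~\cite{MCFV}, went from the spectrum to the dilaton. They applied the RKR formula to this trajectory, assumed a power law for $\Phi$, and matched leading terms to get $(\kappa,\alpha)$ from $(a,\nu)$. Three questions remain. The argument presumes a smooth monotone potential, so it does not say whether every dilaton with the given spectrum behaves in this way. The intercept $b$ plays no role in it. Finally, the neglected terms are not controlled, although they enter the action through $e^{-\Phi}$.

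Other approaches answer parts of these questions. For $\nu=1$, Afonin found an exact background for each intercept \cite{Afonin}, and Chelkak and Korotyaev characterized the spectral data of decaying perturbations of the half-line oscillator \cite{CK}. Isospectral transformations change a decay constant at fixed masses \cite{Iso}. Eigenvalues and norming constants together are known to determine singular operators of this kind under general conditions \cite{ET}. Neural networks have been used to reconstruct backgrounds from the lowest states \cite{HOS}, most recently with RMS errors of $1.26\%$ and $3.32\%$ for charmonium and bottomonium masses and decay constants \cite{ZCM}. We know of no result that derives the infrared dilaton from a nonlinear trajectory with a controlled error.

This manuscript gives such a result, for a class of spectra that includes every trajectory $a(n+b)^\nu$ with $0<\nu<2$. We determine the dilaton up to a term that tends to zero. We also show which part of the answer follows from the masses alone, and that the rest requires information on the decay constants.

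The tools are classical. We use the extremal property of reproducing kernels in the theory of Krein and de Branges \cite{DM}; see Ref.~\cite{Eichinger} for its Schr\"odinger form. Our trial functions follow the picture of saturated regions and bands due to Lax and Levermore \cite{LL} and Rakhmanov \cite{Rakhmanov}. They also use the particle-hole duality of discrete orthogonal polynomials \cite{BKMM} and the discretization of logarithmic potentials \cite{Totik}.

The paper is organized as follows. Section~\ref{sec:model} expresses the dilaton through an extremal problem on the boundary data. Section~\ref{sec:main} states and proves the inversion formula and applies it to heavy quarkonia. Section~\ref{sec:iso} constructs isospectral dilatons with faster growth, and Section~\ref{sec:concl} concludes. Three appendices contain the supporting proofs.

\section{Vector mesons in holographic models}\label{sec:model}

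We consider the massless bulk vector in the Poincar\'e patch with unit AdS radius. This is the channel whose spectrum is inverted in Ref.~\cite{MCV25}. With $\lambda=M^2$ and $B=\Phi+\log z$, the modes and decay constants are defined by
\begin{equation}
(e^{-B}\psi_n')'+\lambda_ne^{-B}\psi_n=0,\qquad
\int_0^\infty e^{-B}\psi_n^2\,dz=1,\qquad
f_n=\frac{1}{g_5M_n}\lim_{z\to0}e^{-B}\psi_n' .
\end{equation}
We number the states from $n=1$ and write $\sigma_n=g_5^2f_n^2$. The quantity we shall compute is
\begin{equation}
S(z)=\int_0^ze^{B(x)}dx=\int_0^zx\,e^{\Phi(x)}dx .
\end{equation}
We call a real dilaton \emph{admissible} if $\Phi\in C^1[0,\infty)$, $\Phi(0)=0$, $S(\infty)=\infty$, and the spectrum is discrete. The condition $S(\infty)=\infty$ excludes a massless pole, such as the one produced by $\Phi=-\kappa^2z^2$ \cite{sign}.

Let $\psi(z,\lambda)$ and $\chi(z,\lambda)$ solve
\begin{equation}\label{system}
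\psi'=e^B\chi,\qquad \chi'=-\lambda e^{-B}\psi,\qquad \psi(0,\lambda)=0,\quad\chi(0,\lambda)=1 .
\end{equation}
Then $\chi$ solves $H\chi=\lambda\chi$, where $H=-e^{-B}\partial_ze^B\partial_z$ is the operator on $L^2(e^Bdz)$ with quadratic form $\int e^B|\chi'|^2$. It is the supersymmetric partner of the meson operator, so the two have the same nonzero spectrum. Its only possible zero mode is $\chi=1$, which is not normalizable. Hence the functions $\chi(\cdot,\lambda_n)$ form an orthogonal basis, and integration by parts gives $\|\chi(\cdot,\lambda_n)\|^{-2}=\sigma_n$. Parseval's identity for the indicator function of $[0,z]$ reads
\begin{equation}\label{parseval}
S(z)=\sum_n\sigma_n\,\psi(z,\lambda_n)^2=\sum_n\frac{\psi_n(z)^2}{M_n^2}.
\end{equation}
Thus $S$ is the bulk propagator at zero momentum and coincident points.

Let $\mathcal H_z$ be the space of entire functions of $\lambda$ such that $|h(\lambda)|\le C_j(1+|\lambda|)^{-j}e^{z|\im\sqrt\lambda|}$ for every $j$. Appendix~\ref{app:ext} proves the version of the Krein-de Branges principle that we need:
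\begin{equation}\label{extremal}
S(z)=\sup_{h\in\mathcal H_z\setminus\{0\}}\frac{|h(0)|^2}{\sum_n\sigma_n|h(\lambda_n)|^2}.
\end{equation}
It also shows that any entire $h$ bounded by a polynomial times $e^{z|\im\sqrt\lambda|}$ may be used as a trial function, and that the AdS boundary forces
\begin{equation}\label{uv}
\sum_{M_n\le M}\sigma_n\le CM^2 .
\end{equation}
The right side of Eq.~\eqref{extremal} contains only masses and decay constants. We can therefore estimate $S$ without knowing anything about the shape of the potential.

\section{Inverse problem beyond WKB}\label{sec:main}

We write $u\asymp v$ when $u/v$ lies between two positive constants, and $u\sim v$ when $u/v\to1$. The letters $c$ and $C$ denote positive constants.

We call a spectrum \emph{regular} if there are $p>0$, $\epsilon_0>0$ and a smooth function $N_0$ such that
\begin{equation}\label{regular}
N_0(\lambda_n)=n-\tfrac12+O(n^{-\epsilon_0}),\qquad
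\rho\asymp M^p,\qquad \rho'\asymp M^{p-1},\qquad \rho^{(j)}=O(M^{p-j})\quad(j\ge2)
\end{equation}
for large $n$ and $M$, where $\rho(M)=dN_0(M^2)/dM$ is the level density. Any finite number of masses is left free. The trajectory $a(n+b)^\nu$ is regular for $0<\nu<2$, with $N_0=(\lambda/a)^{1/\nu}-b-\frac12$ and $p=2/\nu-1$.

From the masses we form
\begin{equation}\label{E}
E(z)=\max_{m\ge1}\Big\{zM_m-2\sum_{n<m}\arccosh\frac{M_m}{M_n}\Big\}.
\end{equation}
Let $M_*(z)$ be a mass at which the maximum is attained, and put
\begin{equation}\label{star}
\Phi_*(z)=2E(z)-\log\big(2\pi zM_*(z)\big),\qquad S_*(z)=\frac{e^{2E(z)}}{4\pi M_*(z)^2}.
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Let $\Phi$ be any admissible dilaton with a regular spectrum. The following hold as $z\to\infty$.}
\begin{enumerate}
\item[(i)] \emph{Whatever the decay constants, $S(z)\ge c\,S_*(z)$.}
\item[(ii)] \emph{If $f_n^2\ge cn^{-C}$, then $\log S(z)=2E(z)+O(\log z)$.}
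\item[(iii)] \emph{If the decay constants satisfy}
\begin{equation}\label{duality}
g_5^2f_n^2\sim\tfrac12\,(M_{n+1}^2-M_n^2),
\end{equation}
\emph{then $S(z)\sim S_*(z)$. For each fixed $\delta>0$, the mean of $e^{\Phi-\Phi_*}$ over $[z,z+\delta/M_*]$ tends to one. If, in addition, $\Phi+\log z$ is nondecreasing for large $z$, then}
\begin{equation}\label{main}
\Phi(z)=\Phi_*(z)+o(1).
\end{equation}
\end{enumerate}

With $g_5^2=12\pi^2/N_c$, condition \eqref{duality} is the usual local duality relation between resonances and the free quark loop \cite{AAAE}. The softwall model satisfies it exactly.

To prove the theorem, we build one entire function that bounds $S$ from below and one meromorphic function that bounds it from above. The RKR formula only tells us where to put their zeros.

\subsection{The smooth reference problem}

Let $N(\lambda)$ count the levels $\lambda_n\le\lambda$, and let $s(u)=\lfloor u+\frac12\rfloor-u$. For large $n$ define $\lambda_n^0$ by $N_0(\lambda_n^0)=n-\frac12$. At large $\lambda$, the bounded function $e_0=N-N_0$ equals $s(N_0)$, except between $\lambda_n$ and $\lambda_n^0$. Since $s$ has mean zero and $\log(\lambda_n/\lambda_n^0)=O(n^{-1-\epsilon_0})$, the integral of $e_0(t)/t$ converges at infinity. We modify $N_0$ on a bounded set, not necessarily monotonically, so that it is smooth, vanishes near zero, and satisfies
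\begin{equation}\label{norm}
\int_0^\infty e_0(t)\,\frac{dt}{t}=0 .
\end{equation}

The RKR turning point and its Abel inverse are
\begin{equation}\label{abel}
Z(q)=2\int_0^{\pi/2}\rho(q\sin\phi)\,d\phi,\qquad
N_0(\lambda)=\frac1\pi\int_0^{\sqrt\lambda}\sqrt{\lambda-q^2}\;dZ(q).
\end{equation}
By Eq.~\eqref{regular}, $Z\asymp q^p$ and $Z'\asymp q^{p-1}$ for large $q$. For large $z$ we define
\begin{equation}
Z(Q)=z,\qquad L=zQ\asymp N_0(Q^2),\qquad x=\lambda/Q^2,\qquad
E_0(z)=\int_0^Qq\,dZ(q)=zQ-\int_0^QZ\,dq .
\end{equation}
Note that $E_0'=Q$ and $E_0\asymp L$.

Let us compare $E_0$ with $E$. Put
\begin{equation}\label{A}
\mathcal A(q)=\sum_{M_n<q}\arccosh\frac q{M_n}=\int_0^1\frac{N(q^2u^2)\,du}{u\sqrt{1-u^2}} .
\end{equation}
The function $zq-2\mathcal A(q)$ is convex between consecutive masses, so $E(z)=\max_q[zq-2\mathcal A(q)]$. Replacing $N$ by $N_0$ in Eq.~\eqref{A} gives $\frac12\int_0^qZ$. The error is
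\[
\int_0^1e_0(q^2u^2)\frac{du}u+\int_0^1e_0(q^2u^2)\Big[\frac1{\sqrt{1-u^2}}-1\Big]\frac{du}u .
\]
The first term tends to zero by Eq.~\eqref{norm}. In the second, the weight is integrable, and the bounded function $e_0(q^2u^2)/u$ on any interval $[u_1,u_2]\subset(0,1]$ has an integral that tends to zero. So this term tends to zero too. Finally, $zq-\int_0^qZ$ lies at least $c\eta^2L$ below its maximum $E_0$ when $|q/Q-1|\ge\eta$, for small fixed $\eta$. Therefore
\begin{equation}\label{EE0}
E=E_0+o(1),\qquad M_*\sim Q .
\end{equation}

Next we split $N_0=\Theta_++\Theta_-$, with
\begin{equation}
\Theta_+(\lambda)=\frac1\pi\int_0^Q\sqrt{(\lambda-q^2)_+}\;dZ(q),\qquad
\Theta_-(\lambda)=\frac1\pi\int_Q^\infty\sqrt{(\lambda-q^2)_+}\;dZ(q).
\end{equation}
Both are $C^1$, and $\Theta_-=0$ for $x\le1$. For $x>1$ we differentiate under the integral, using $\Theta_-''=N_0''-\Theta_+''$ for the last bound, and find
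\begin{equation}\label{dens}
\begin{aligned}
\lambda\Theta_+'&\asymp L\sqrt x, &\qquad |\Theta_+''/\Theta_+'|&\le C\lambda^{-1}(1-1/x)^{-1/2},\\
\lambda\Theta_-'&\asymp Lx^{(p+1)/2}(1-1/x)^{1/2}, & |\Theta_-''/\Theta_-'|&\le C(\lambda-Q^2)^{-1}.
\end{aligned}
\end{equation}

For a function $e(t)=O(\sqrt t)$ that vanishes near zero, define
\begin{equation}
\CC[e](\lambda)=\int_0^\infty e(t)\Big(\frac1t+\frac1{\lambda-t}\Big)dt .
\end{equation}
On the positive axis, $\re\CC$ means the principal value. A unit step at $t_0$ has transform $\log(1-\lambda/t_0)$, and $\pi^{-1}\sqrt{(t-q^2)_+}$ has transform $\sqrt{q^2-\lambda}-q$. Thus
\begin{equation}\label{U}
\re\CC[\Theta_+]=U(\lambda)-E_0,\qquad U(\lambda)=\re\int_0^Q\sqrt{q^2-\lambda}\;dZ(q).
\end{equation}
On the positive axis, $U=0$ for $x\ge1$ and $U\asymp L(1-x)^{3/2}$ for $x<1$. At fixed $z$, we have $U=z|\im\sqrt\lambda|+O(1)$ throughout the plane.

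We also need an amplitude. Let $g(x)$ be a smooth function, independent of $z$, that vanishes on $[0,1+\delta]$ for some $\delta>0$ and has $g^{(j)}=O(x^{-j-1/2})$ for $j=1,2$. Set
\begin{equation}
G(x)=\exp\re\CC[g](x),\qquad \theta_\pm(\lambda)=\Theta_\pm(\lambda)+g(\lambda/Q^2).
\end{equation}
Then $G$ is continuous and $G\asymp(1+x)^{g(\infty)}$. For large $z$ the phases $\theta_\pm$ also satisfy Eq.~\eqref{dens}, so they increase for $x>1$. We write $x_n=\lambda_n/Q^2$ and $\Delta_n=\lambda_{n+1}-\lambda_n\sim1/N_0'(\lambda_n)$.

We shall use the following averaging property: in a Riemann sum over the levels with $1+\eta\le x_n\le1/\eta$, the factor $4\cos^2\pi\theta_\pm(\lambda_n)$ may be replaced by $2$ as $z\to\infty$. Indeed, the increment of $\theta_\pm$ from one level to the next is $\Theta_\pm'/N_0'+o(1)$. By Eq.~\eqref{dens} it lies in $[c,1-c]$, and it varies by $o(1)$ over a block of $k$ levels. The sum of $\cos2\pi\theta_\pm(\lambda_n)$ over the block is then a geometric sum up to $o(1)$, and is bounded independently of $k$. Letting $k\to\infty$ after $z\to\infty$ proves the property.

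\subsection{Lower bound}

Take $g(\infty)=-\frac34$ and $J=\lfloor N_0(Q^2)+\frac12\rfloor$. Let $F$ be the canonical product with $F(0)=1$ whose zeros are $\lambda_1,\dots,\lambda_J$ and the solutions of $\theta_+(\lambda)=n-\frac12$ for $n>J$. Its counting function is $N_F=\Theta_++g+e_+$, with $e_+$ bounded. Therefore
\begin{equation}\label{F}
|F|=\exp\big(U-E_0+\re\CC[g]+\re\CC[e_+]\big).
\end{equation}

Let $\Sigma$ be the half-strip of points within distance one of $[0,\infty)$. Outside $\Sigma$, the transform of a bounded function is $O(\log(2+|\lambda|))$. So $|F|$ is bounded there by a polynomial times $e^{z|\im\sqrt\lambda|}$. The Phragm\'en-Lindel\"of principle extends this bound to $\Sigma$, and $F$ is an allowed trial function.

Appendix~\ref{app:saw} shows that, uniformly in $n>J$ as $z\to\infty$,
\begin{equation}\label{est+}
\exp\re\CC[e_+](\lambda_n)=2|\cos\pi\theta_+(\lambda_n)|+o(1).
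\end{equation}
For these levels $x_n\ge1-C/L$, so $U(\lambda_n)=o(1)$. Since $F$ vanishes on the first $J$ levels,
\begin{equation}\label{Fnorm}
\frac1{S(z)}\le\sum_n\sigma_nF(\lambda_n)^2
=e^{-2E_0}\sum_{n>J}\sigma_nG(x_n)^2\big[4\cos^2\pi\theta_+(\lambda_n)+o(1)\big].
\end{equation}
We have $G^2\le C(1+x)^{-3/2}$. Applying Eq.~\eqref{uv} on dyadic intervals shows that the last sum is at most $CQ^2$. With Eq.~\eqref{EE0}, this proves (i).

If Eq.~\eqref{duality} holds, the sum is a Riemann sum. The regions $x_n<1+\eta$ and $x_n>1/\eta$ contribute $O(\sqrt\eta\,Q^2)$, and the averaging property applies to the rest. We obtain
\begin{equation}\label{lower}
\liminf_{z\to\infty}Q^2e^{-2E_0}S(z)\ \ge\ \Big(\int_1^\infty G^2\,dx\Big)^{-1}.
\end{equation}

\subsection{Upper bound}

Now take $g(\infty)\le\frac14$ and define
\begin{equation}
R(\lambda)=\exp\CC\big[\lfloor\theta_-+\tfrac12\rfloor-N\big](\lambda).
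\end{equation}
The function in brackets is integer valued. It equals $-\Theta_++g+e_--e_0$, where $e_-=s(\theta_-)$. Hence $R$ is a quotient of entire functions of finite order, $R(0)=1$, and $R$ has at most simple poles, located at the $\lambda_n$. The residues $r_n$ satisfy
\begin{equation}\label{res}
|r_n|=\frac{e^{E_0-U(\lambda_n)}\,G(x_n)}{D_n}\,\exp\re\CC[e_-](\lambda_n),\qquad
D_n=\lim_{\lambda\to\lambda_n}\frac{\exp\re\CC[e_0](\lambda)}{|\lambda-\lambda_n|}.
\end{equation}
The positive numbers $D_n$ do not depend on $z$. Appendix~\ref{app:saw} proves that
\begin{gather}
D_n\sim2\pi/\Delta_n\qquad(n\to\infty),\label{est0}\\
\exp\re\CC[e_-](\lambda)\le C\qquad(\lambda>0),\label{estb}\\
\exp\re\CC[e_-](\lambda)=2|\cos\pi\theta_-(\lambda)|+o(1)\qquad(\text{uniformly for }x\ge1+\eta),\label{est-}
\end{gather}
where $\eta>0$ is fixed and $C$ does not depend on $z$.

Let $h\in\mathcal H_z$. Outside $\Sigma$, $|R|$ is bounded by a polynomial times $e^{-z|\im\sqrt\lambda|}$, so $hR$ decays there faster than any power. The residues $r_n$ grow at most polynomially. Consider
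\[
\frac{h(\lambda)R(\lambda)}{\lambda}-\frac{h(0)}\lambda-\sum_n\frac{h(\lambda_n)r_n}{\lambda_n(\lambda-\lambda_n)} .
\]
This function is entire, of finite order, and bounded outside $\Sigma$. It is constant by the Phragm\'en-Lindel\"of and Liouville theorems, and the constant is zero. Multiplying by $\lambda$ and letting $\lambda\to-\infty$ gives the exact quadrature formula
\begin{equation}
h(0)=-\sum_n\frac{r_n}{\lambda_n}\,h(\lambda_n).
\end{equation}
The Cauchy-Schwarz inequality and Eq.~\eqref{extremal} now yield
\begin{equation}\label{dual}
S(z)\le\sum_n\frac{r_n^2}{\lambda_n^2\,\sigma_n}.
\end{equation}

Suppose $\sigma_n\ge cn^{-C}$, and choose $g(\infty)$ sufficiently negative. By Eqs.~\eqref{res}--\eqref{estb} the sum converges and is at most $e^{2E_0}$ times a power of $z$. Together with (i), this proves (ii).

Suppose Eq.~\eqref{duality} holds, and take $g(\infty)=\frac14$. Relative to $e^{2E_0}Q^{-2}$, the levels with $x_n<1-\eta$ contribute an exponentially small amount to Eq.~\eqref{dual}, because $U\ge cL$ there. The levels with $|x_n-1|\le\eta$ or $x_n>1/\eta$ contribute $O(\sqrt\eta)$, by Eq.~\eqref{estb}. Each remaining term equals
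\[
e^{2E_0}\,G(x_n)^2\big[4\cos^2\pi\theta_-(\lambda_n)+o(1)\big]\frac{\Delta_n}{2\pi^2\lambda_n^2}.
\]
The averaging property gives
\begin{equation}\label{upper}
\limsup_{z\to\infty}Q^2e^{-2E_0}S(z)\ \le\ \frac1{\pi^2}\int_1^\infty\frac{G^2}{x^2}\,dx .
\end{equation}

\subsection{Matching the bounds}

Consider the amplitudes $g_\pm(x)=-\frac14\mp\frac1\pi\arctan\sqrt{x-1}$ for $x>1$, extended by zero. The unit step at $x=1$ has transform $\log(1-x)$. The function $\frac1\pi\arctan\sqrt{(x-1)_+}$ has transform $\log[(1+\sqrt{1-x})/2]$, as one sees by comparing jumps across the cut and values at zero. Hence, for $x>1$,
\begin{equation}
G_\pm=(x-1)^{-1/4}\Big(\frac{\sqrt x}2\Big)^{\mp1},\qquad
\int_1^\infty G_+^2\,dx=4\pi,\qquad \frac1{\pi^2}\int_1^\infty\frac{G_-^2}{x^2}\,dx=\frac1{4\pi}.
\end{equation}

The functions $g_\pm$ do not vanish near $x=1$. We therefore multiply them by $\zeta((x-1)/\delta)$, where $\zeta$ is a smooth step that rises from $0$ to $1$ on $[1,2]$. Cutting off the constant $-\frac14$ changes $\log G_\pm$ by $\frac14\log\frac{|x-1|}{|x-1|+\delta}+O(1)$, which is bounded above. Cutting off the arctangent changes it by $O(\sqrt\delta)$. Both changes tend to zero at fixed $x\ne1$. By dominated convergence, the right sides of Eqs.~\eqref{lower} and \eqref{upper} both tend to $1/4\pi$ as $\delta\to0$. With Eq.~\eqref{EE0}, this proves $S\sim S_*$.

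It remains to pass from $S$ to $\Phi$. Put $y=z+u/Q(z)$ with $u$ bounded. Since $E_0'=Q$ and $Q'\asymp Q/z$, we have $E_0(y)=E_0(z)+u+O(1/L)$. Thus
\begin{equation}
\frac{S(y)}{S_*(z)}\to e^{2u},\qquad \frac{y\,e^{\Phi_*(y)}}{Q\,S_*(z)}\to2e^{2u},
\end{equation}
locally uniformly in $u$. The first limit says that the measures $e^{B(y)}du/(QS_*(z))$ converge weakly to $2e^{2u}du$. Dividing by the second limit gives the statement about means. If $B$ is nondecreasing, then $e^{B(z)}/(QS_*(z))$ lies between the averages of this density over $[-\delta,0]$ and $[0,\delta]$. Letting $\delta\to0$ after $z\to\infty$ shows that it tends to $2$, which is Eq.~\eqref{main}. This completes the proof.

\subsection{Nonlinear Regge trajectories}

Let us evaluate $\Phi_*$ for
\begin{equation}\label{regge}
M_n^2=a(n+b)^\nu\big[1+O(n^{-1-\epsilon_0})\big],\qquad 0<\nu<2,\quad b>-1 .
\end{equation}
Write $\arccosh(q/M)=\log(q/M)+\log(1+\sqrt{1-M^2/q^2})$. Stirling's formula sums the first term and the midpoint rule sums the second. This gives
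\begin{equation}
\mathcal A(q)=I_{2/\nu}\Big(\frac{q}{\sqrt a}\Big)^{2/\nu}-\Big(b+\frac12\Big)\log\frac{2q}{\sqrt a}
+\frac\nu2\log\frac{\Gamma(1+b)}{\sqrt{2\pi}}-\frac12\sum_n\log\frac{M_n^2}{a(n+b)^\nu}+o(1),
\end{equation}
where
\[
I_r=\int_0^1\frac{u^{r-1}\,du}{\sqrt{1-u^2}}=\frac{\sqrt\pi\,\Gamma(r/2)}{2\,\Gamma((r+1)/2)} .
\]
Keeping only the first term of $\mathcal A$, the maximum of $2zq-4\mathcal A(q)$ is $(\kappa z)^\gamma$, with
\begin{equation}\label{kappa}
\gamma=2-\alpha=\frac2{2-\nu},\qquad
\kappa=(2-\nu)^{\frac{2-\nu}2}\Big(\frac{\nu\,a^{1/\nu}}{4I_{2/\nu}}\Big)^{\nu/2}.
\end{equation}
It is attained at $q=\frac12\gamma\kappa(\kappa z)^{\gamma-1}$. The other terms may be evaluated at this point with an error $o(1)$. We arrive at
\begin{equation}\label{three}
\Phi_*(z)=(\kappa z)^\gamma+\xi\log(\kappa z)+\Phi_0+o(1),
\end{equation}
with
\begin{align}
\xi&=\frac{4\nu}{2-\nu}\,(b-b_0),\qquad b_0=\frac{1-\nu}{2\nu},\label{xi}\\
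\Phi_0&=(4b+2)\log\frac{\gamma\kappa}{\sqrt a}-\log(\pi\gamma)+\nu\log\frac{2\pi}{\Gamma(1+b)^2}+2\sum_n\log\frac{M_n^2}{a(n+b)^\nu}.\label{Phi0}
\end{align}

Equation~\eqref{kappa} agrees with Eqs.~(30) and (31) of Ref.~\cite{MCV25}. By part (ii), these relations give the leading growth of $\log S$ for every admissible dilaton whose decay constants fall at most like a power. The other two terms are new. The intercept fixes the logarithm, and the deviations of individual masses from the trajectory enter only through the constant. Under condition \eqref{duality}, the individual decay constants do not enter at all.

Let us check the result at $\nu=1$. There $a=4\kappa^2$, and for an exactly linear trajectory Eq.~\eqref{three} becomes
\begin{equation}\label{check}
\Phi_*=\kappa^2z^2+4b\log(\kappa z)-2\log\Gamma(1+b)+o(1).
\end{equation}
For $b=0$ this is the softwall dilaton, including its vanishing constant term. For general $b$, the spectrum is produced by Afonin's background \cite{Afonin}, $e^{-\Phi}=e^{-\kappa^2z^2}\Gamma(1+b)^2\,\mathrm U(b,0,\kappa^2z^2)^2$, where $\mathrm U$ is the Tricomi function. The asymptotic form $\mathrm U(b,0,y)\sim y^{-b}$ reproduces all three terms of Eq.~\eqref{check}.

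There is also a formal check for $\nu\ne1$. For $\Phi=(\kappa z)^\gamma$, the Schr\"odinger potential contains the term $\Phi'/2z-\Phi''/2=(2-\gamma)\Phi'/2z$. To first order, it shifts the Bohr-Sommerfeld level number by $(2-\gamma)/[4(\gamma-1)]=b_0$. This is the intercept at which $\xi$ vanishes.

\subsection{Heavy quarkonia}

Under condition \eqref{duality}, a pure power dilaton can produce the trajectory \eqref{regge} only if $b=b_0$. Table~\ref{tab} compares this value with the fits of Ref.~\cite{MCV25}.

\begin{table}[h]
\begin{tabular}{c|cc|cc}
\hline\hline
 & $\nu$ & $b$ & $b_0$ & $\xi$\\
\hline
$c\bar c$ & $0.61\pm0.17$ & $0.39\pm0.67$ & $0.32$ & $0.12$\\
$b\bar b$ & $0.193\pm0.029$ & $0.32\pm0.41$ & $2.09$ & $-0.76$\\
\hline\hline
\end{tabular}
\caption{Trajectory parameters from Table I of Ref.~\cite{MCV25}, and the values of Eq.~\eqref{xi} at the central values of the fits.}\label{tab}
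\end{table}

For charmonium the fitted intercept is close to $b_0$, so the logarithm is small. For bottomonium the pure power corresponds to an intercept that is too large by about $1.8$, and the fitted trajectory requires the term $-0.76\log\kappa z$. This is consistent with Table III of Ref.~\cite{MCV25}, where all six $\Upsilon(nS)$ masses computed from the pure power exceed the measured ones.

The theorem also covers trajectories with a mass threshold, such as the Bethe-Salpeter form $M_n=m_R+\mu(n+b)^{2/3}$ (see Appendix C of Ref.~\cite{MCV25} and references therein). In this case
\[
N_0(M^2)=\mu^{-3/2}\big(M^{3/2}-\tfrac32m_RM^{1/2}\big)-b-\tfrac12+O(M^{-1/2}).
\]
By Eq.~\eqref{A}, a term $M^r$ with $r>0$ contributes $I_rq^r$ to $\mathcal A$. The same maximization gives
\begin{equation}
\Phi_*(z)=\frac{2\mu^3}{27I_{3/2}^2}\,z^3+\frac{2I_{1/2}}{I_{3/2}}\,m_Rz+(8b+1)\log z+\text{const}+o(1).
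\end{equation}
The threshold thus appears as a linear term in the dilaton, with slope $4.38\,m_R$.

\section{Isospectral dilatons with faster growth}\label{sec:iso}

Appendix~\ref{app:GL} constructs a smooth admissible dilaton for every trajectory $M_n^2=a(n+b)^\nu$, with decay constants obeying Eq.~\eqref{duality}. Any finite set of masses and decay constants may be replaced by measured values. Thus $S\sim S_*$ is realized for all $(a,b,\nu)$, and the bound (i) is sharp up to its constant.

We now show that (i) cannot be turned into an equality, even at leading order. Fix an exact trajectory $M_n^2=a(n+b)^\nu$. Select the levels $n=\ell j$ for an integer $\ell\ge2$, or the levels $n=j^r$ for an integer $2\le r<2/\nu$, where $j=1,2,\dots$. The selected levels form a regular spectrum, whose quantities we mark with a tilde. Give them the weights $\tilde\sigma_j=1/(2\tilde N_0'(\tilde\lambda_j))$, and give every other level the weight $\sigma_n=e^{-n^2}$. Appendix~\ref{app:GL} provides a smooth admissible dilaton with these data. Its masses are exactly the original $M_n$. We claim that it has
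\begin{equation}\label{iso}
\log S(z)\sim2\tilde E(z).
\end{equation}

Dropping levels increases the right side of Eq.~\eqref{extremal}. So $S\le\tilde S$, and the theorem gives $\log\tilde S\sim2\tilde E$.

For the opposite inequality, fix $0<\delta<1$. Let $\tilde F$ be the trial function of Eq.~\eqref{F} for the selected levels at the point $(1-\delta)z$, and let $\tilde L$ be the corresponding large parameter. Multiply $\tilde F$ by
\begin{equation}
P(\lambda)=\prod_{n\le m}\Big(1-\frac\lambda{\lambda_n}\Big)\Big(\frac{\sin\varepsilon\sqrt\lambda}{\varepsilon\sqrt\lambda}\Big)^2,\qquad
m=\lceil\tilde L^{2/3}\rceil,\quad\varepsilon=\frac{\delta z}{2m}.
\end{equation}
The product $P\tilde F$ is a trial function at the point $z$, and it equals one at $\lambda=0$. On the positive axis,
\[
|P|\le\prod_{n\le m}\max\{1,(\varepsilon M_n)^{-2}\}=e^{o(\tilde L)}.
\]
By Eq.~\eqref{Fnorm}, the selected levels contribute at most $\exp[-2\tilde E((1-\delta)z)+o(\tilde L)]$ to the denominator of Eq.~\eqref{extremal}.

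The other levels contribute nothing for $n\le m$. For $n>m$ we use $N_{\tilde F}(t)\le Cz\sqrt t$, which gives
\[
|\tilde F(\lambda_n)|\le\tilde F(-\lambda_n)\le e^{CzM_n}\le e^{C'\max(\tilde L,n)}.
\]
Their total contribution is therefore $O(e^{-c\tilde L^{4/3}})$, which is negligible. Letting $\delta\to0$ proves Eq.~\eqref{iso}.

For the first selection, $\log S\sim\ell^{\gamma-1}(\kappa z)^\gamma$. For the second, $\log S\asymp z^{2/(2-r\nu)}$. Both heavy quarkonium fits have $\nu<1$, so they allow $r=2$. Outside the power-law ansatz, the masses alone therefore determine neither $\kappa$ nor $\alpha$.

\section{Conclusions}\label{sec:concl}

We have derived the infrared dilaton from the vector meson spectrum with an error that tends to zero. The result is the Legendre transform in Eqs.~\eqref{E} and \eqref{star}, and it holds for every regular spectrum obeying local duality. For $M_n^2=a(n+b)^\nu$, it confirms the RKR values of $\kappa$ and $\alpha$ and adds the logarithmic and constant terms. Without information on the decay constants, the RKR profile is the slowest growth compatible with the masses, and faster growth does occur.

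The scope of the result is limited in three ways. First, it is asymptotic in $z$ and uses the whole trajectory, so its application to quarkonia is only as reliable as the extrapolation of the fits. Second, the pointwise form \eqref{main} assumes that $\Phi+\log z$ is eventually nondecreasing. We have not proved this for the dilatons of Appendix~\ref{app:GL}, for which we claim only the averaged form. Third, we have treated the massless vector channel, and have not addressed the other spins or the tetraquark model of Ref.~\cite{MCV25}.

\appendix
\section{The extremal principle}\label{app:ext}

Since $\Phi\in C^1$, we have $B'>0$ on some interval $(0,\varepsilon_1]$. For $\lambda>0$, the quantity $\chi^2+\chi'^2/\lambda$ has derivative $-2B'\chi'^2/\lambda$. Hence $|\chi|\le1$ on this interval. Equation~\eqref{system} then gives $|\chi'(y)|\le\lambda e^{-B}S\le\lambda y$, so $\chi\ge\frac12$ for $y\le\min(\varepsilon_1,\lambda^{-1/2})$. Using this in Eq.~\eqref{parseval} at $z=1/M$ gives $\sum_{M_n\le M}\sigma_n\le4/S(1/M)$ for large $M$. This proves Eq.~\eqref{uv}.

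Let $h\in\mathcal H_z$. By the Paley-Wiener theorem, $h(\lambda)=\int\hat h(t)\cos(t\sqrt\lambda)\,dt$, with $\hat h$ smooth and supported in $[-z,z]$. For $\varepsilon<\varepsilon_1$, let $v$ equal $1/S(\varepsilon)$ on $[0,\varepsilon]$ and zero elsewhere. The wave $w_t=\cos(t\sqrt H)v$ is supported in $[0,\varepsilon+|t|]$, by the usual local energy estimate. Pair the wave equation with a smooth cutoff equal to one on $[0,z+2\varepsilon]$. This shows that $\int w_te^B=1$ for $|t|\le z$. Therefore $h(H)v$ is supported in $[0,z+\varepsilon]$ and has integral $h(0)$ against $e^B$. The Cauchy-Schwarz inequality and $|\langle v,\chi(\cdot,\lambda_n)\rangle|\le1$ give
\begin{equation}\label{CS}
|h(0)|^2\le S(z+\varepsilon)\,\|h(H)v\|^2\le S(z+\varepsilon)\sum_n\sigma_n|h(\lambda_n)|^2 .
\end{equation}
Letting $\varepsilon\to0$ shows that the supremum in Eq.~\eqref{extremal} is at most $S(z)$.

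Let $k_\varepsilon\in\mathcal H_\varepsilon$ be the cosine transform of a smooth probability density. Then $k_\varepsilon(0)=1$ and $|k_\varepsilon|\le1$ on the positive axis. If $h$ is bounded by a polynomial times $e^{z|\im\sqrt\lambda|}$, we apply Eq.~\eqref{CS} to $hk_\varepsilon\in\mathcal H_{z+\varepsilon}$ and let $\varepsilon\to0$. This justifies the wider class of trial functions.

For the reverse inequality we bound $\psi$. For large complex $M=\sqrt\lambda$, iteration of Eq.~\eqref{system} gives $\chi=O(1)$ and $\psi=O(|M|^{-2})$ at $y=1/|M|$. Beyond this point, $\mathcal E=e^B|\chi|^2+|M|^2e^{-B}|\psi|^2$ obeys $\mathcal E'\le(|B'|+2|\im M|)\mathcal E$. Hence $|\psi(y,\lambda)|$ is bounded by a polynomial in $|M|$ times $e^{y|\im M|}$. It follows that $h=k_\varepsilon\,\psi(z-\varepsilon,\cdot)$ belongs to $\mathcal H_z$. It has $h(0)=S(z-\varepsilon)$, and Eq.~\eqref{parseval} gives $\sum\sigma_n|h(\lambda_n)|^2\le S(z-\varepsilon)$. Letting $\varepsilon\to0$ completes the proof of Eq.~\eqref{extremal}.

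\section{Estimates for the discrete zeros}\label{app:saw}

\subsection{Two bounds for the sawtooth function}

Let $\theta$ be increasing and $C^1$ on a compact interval $I$, and let $\log\theta'$ have total variation at most $V$ there. The constants in this subsection depend only on $V$. For real $\lambda\notin I$, integration by parts with the bounded primitive of $s$ gives
\begin{equation}\label{far}
\Big|\int_I\frac{s(\theta(t))}{\lambda-t}\,dt\Big|\le\frac{C}{\operatorname{dist}(\lambda,I)\,\min_I\theta'} .
\end{equation}

Now let $\lambda\in I$ and $v=\theta(\lambda)$. Suppose that $\theta(I)\supset[v-k-1,v+k+1]$ for an integer $k\ge1$, and let $\omega$ be the oscillation of $\log\theta'$ on the preimage of this interval. Then
\begin{equation}\label{near}
\pv\int_I\frac{s(\theta(t))}{\lambda-t}\,dt=\log|2\cos\pi v|+O(k\omega+1/k).
\end{equation}
At zeros of the cosine, the difference of the two sides is understood by continuity.

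To prove this, choose integers $u_1<v<u_2$ at distance between $k$ and $k+1$ from $v$, and let $I'=\theta^{-1}[u_1,u_2]$. The part of $I$ outside $I'$ contributes $O(1/k)$, by Eq.~\eqref{far}. Since $s$ vanishes at integers, the integral over $I'$ equals $\int_{I'}\log|\lambda-t|\,ds(\theta(t))$. The measure $ds$ has total mass zero and total variation $O(k)$ on $I'$. Moreover,
\[
\log|\lambda-t|=\log|v-\theta(t)|-\log\theta'(\lambda)+O(\omega).
\]
So the integral over $I'$ equals $\pv\int_{u_1}^{u_2}s(u)\,du/(v-u)+O(k\omega)$. Extending the range to the real line costs $O(1/k)$. The Fourier series $s(u)=\sum_{j\ge1}(-1)^j\sin(2\pi ju)/(\pi j)$ shows that the full integral is $\log|2\cos\pi v|$.

\subsection{Proof of Eqs.~(\ref{est+}) and (\ref{est0})}

For bounded $e$ and small $\eta>0$,
\begin{equation}\label{split}
\re\CC[e](\lambda)=\int_0^{\lambda/\eta}e\,\frac{dt}t+\pv\int_{\eta\lambda}^{\lambda/\eta}\frac{e\,dt}{\lambda-t}+O(\eta).
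\end{equation}
Take $e=e_+$ and $\lambda=\lambda_n$ with $n>J$. Except within one level spacing of $Q^2$, the function $e_+$ equals $e_0$ below $Q^2$ and $s(\theta_+)$ above it. In the first integral, the part below $Q^2$ is $o(1)$ by Eq.~\eqref{norm}. The part above $Q^2$ is $O(1/L)$, by Eq.~\eqref{far} with the pole at zero, summed over dyadic intervals.

In the second integral, first replace $e_+$ by $s(\theta_+)$. This moves the zeros $\lambda_i$ with $i\le J$ to $\lambda_i^0$. Each zero in the range changes the integral by
\[
\log\Big|\frac{\lambda_n-\lambda_i}{\lambda_n-\lambda_i^0}\Big|=O\Big(\frac{n^{-\epsilon_0}}{|n-i|}\Big).
\]
At fixed $\eta$, the total change is $O(n^{-\epsilon_0}\log n)=o(1)$. Now apply Eq.~\eqref{near}. By Eqs.~\eqref{regular} and \eqref{dens}, $V$ is bounded in terms of $\eta$, and $\omega=O(\sqrt{k/L})$. Letting $z\to\infty$, then $k\to\infty$, then $\eta\to0$ proves Eq.~\eqref{est+}.

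The same argument applies to $e_0$, with $\theta=N_0$ and $n\to\infty$. The only difference is the term $i=n$, which we keep. It gives
\[
D_n\sim\frac{|2\cos\pi N_0(\lambda_n)|}{|\lambda_n-\lambda_n^0|}\sim2\pi N_0'(\lambda_n),
\]
where the quotient is read as a limit if $\lambda_n=\lambda_n^0$. This is Eq.~\eqref{est0}.

\subsection{Proof of Eqs.~(\ref{estb}) and (\ref{est-})}

Let $x\ge1+\eta$, and use Eq.~\eqref{split} for $e_-$ with a small parameter $\eta'$. The first integral is $o(1)$: we use $|s|\le\frac12$ on an arbitrarily short interval next to $Q^2$, and Eq.~\eqref{far} on dyadic intervals beyond it. In the second integral, the part with $t-Q^2<\eta'(\lambda-Q^2)$ is $O(\eta')$. On the remaining interval, Eq.~\eqref{dens} bounds $V$ in terms of $\eta$ and $\eta'$, and it gives $\omega\to0$. Then Eq.~\eqref{near} yields Eq.~\eqref{est-}. In particular, Eq.~\eqref{estb} holds for $x\ge2$.

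Let $x<2$. The range $t>4Q^2$ and the term $1/t$ of the kernel contribute $O(1)$. Put $d=\max(|\lambda-Q^2|,\,Q^2L^{-2/3})$. For $j\ge1$, Eqs.~\eqref{dens} and \eqref{far} show that the interval $2^jd\le t-Q^2\le2^{j+1}d$ contributes $O(2^{-3j/2})$. It remains to bound the integral of $e_-/(\lambda-t)$ over $[Q^2,Q^2+2d]$ from above. Fix a large constant $C_0$. There are three cases.
\begin{enumerate}
\item If $\lambda=Q^2-d$, the bound $|s|\le\frac12$ suffices.
\item If $\lambda=Q^2+d$ and $d\ge C_0Q^2L^{-2/3}$, we use Eq.~\eqref{near} with $k=1$ on $[Q^2+d/2,Q^2+2d]$, and $|s|\le\frac12$ on the rest.
\item If $d\le C_0Q^2L^{-2/3}$, then on this interval $e_-$ is the sum of $-\theta_-$ and a bounded number of upward unit steps. The function $\theta_-$ vanishes for $t\le Q^2$ and has Lipschitz constant $O(1/d)$, so it contributes $O(1)$. A step at $t_0$ contributes $\log[|\lambda-t_0|/(Q^2+2d-\lambda)]\le\log3$.
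\end{enumerate}
This proves Eq.~\eqref{estb}.

\section{Dilatons with a prescribed spectrum}\label{app:GL}

We adapt the Gelfand-Levitan construction \cite{GL} to the AdS boundary. Take a regular spectrum with $\lambda_n=\lambda_n^0$ and $\sigma_n=1/(2N_0'(\lambda_n))=M_n/\rho(M_n)$ for large $n$. The remaining finitely many masses and weights may be any positive numbers, with distinct masses. We may also add a discrete set of further positive levels whose weights have finite moments of all orders. Let $\sigma$ be the resulting measure in the variable $M$. Pure AdS has $\chi=J_0(Mz)$ and measure $M\,dM$. Define
\begin{equation}
\Omega(y,w)=\lim_{\varepsilon\to0}\int_0^\infty e^{-\varepsilon^2M^2}J_0(My)J_0(Mw)\,(d\sigma-M\,dM).
\end{equation}
Up to a measure with finite moments, $d\sigma-M\,dM$ equals $(M/\rho)\,ds(N_0)$ at large $M$. We integrate by parts repeatedly, using the periodic primitives of $s$. Each step applies $\rho^{-1}\partial_M$ and gains a factor $M^{-p}$. So the limit exists together with all derivatives, locally uniformly. The kernel $\Omega$ is smooth, symmetric, and even in each variable. It satisfies $\nabla_y^2\Omega=\nabla_w^2\Omega$, where $\nabla_y^2=\partial_y^2+y^{-1}\partial_y$.

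Let $v\in L^2([0,z],y\,dy)$ have Hankel transform $\hat v$. Then
\[
\langle v,(1+\Omega)v\rangle=\sum_n\sigma_n|\hat v(M_n)|^2,
\]
first for smooth compactly supported $v$ and then by continuity. This is positive for $v\ne0$. Indeed, by Jensen's formula, a nonzero function of exponential type cannot vanish on a sequence with $N(M^2)/M\to\infty$. By the Fredholm alternative, the equation
\begin{equation}\label{GLeq}
K(z,y)+\Omega(z,y)+\int_0^zK(z,t)\,\Omega(t,y)\,t\,dt=0
\end{equation}
has a unique solution. Rescaling $t=zu$ shows that $K$ is smooth and even in each variable, including at $z=0$.

Put $W(z)=2\frac{d}{dz}[zK(z,z)]$. Applying $\nabla_z^2-\nabla_y^2-W(z)$ to Eq.~\eqref{GLeq} and integrating by parts shows that $(\nabla_z^2-\nabla_y^2-W)K$ solves the homogeneous equation. Hence it vanishes. The same integration by parts shows that
\begin{equation}
X(z,M)=J_0(Mz)+\int_0^zK(z,t)J_0(Mt)\,t\,dt
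\end{equation}
obeys $(-\nabla_z^2+W)X=M^2X$ and $X(0,M)=1$.

Regard $K$ as a Volterra operator. By Eq.~\eqref{GLeq}, the kernel of $(1+K)(1+\Omega)(1+K^*)-1$ is triangular. It is also symmetric, so it vanishes. Therefore the map
\[
T:\ v\mapsto\Big(\int v(y)X(y,M_n)\,y\,dy\Big)_n
\]
is an isometry into $\ell^2(\sigma)$. On smooth radial test functions in the plane, $T$ converts $-\nabla^2+W$ into multiplication by $M_n^2$. So this operator is bounded below by $M_1^2>0$.

A Schr\"odinger operator on $\mathbb R^2$ with a smooth potential that is bounded below on test functions is essentially self-adjoint there (the Povzner-Wienholtz theorem; see Ref.~\cite{Shubin}). The same proof applies to radial functions, since it uses only radial cutoffs. The range of $T$ therefore reduces the multiplication operator, which has simple spectrum. No component of $T$ vanishes identically, so $T$ is onto. Thus the eigenvalues are exactly the $M_n^2$, and $\|X(\cdot,M_n)\|^{-2}=\sigma_n$.

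The solution $X(z,0)$ has no zero, since truncating it at a zero would give a state of zero energy. Set
\begin{equation}
\Phi(z)=2\log X(z,0).
\end{equation}
This dilaton is smooth and has $\Phi(0)=0$. Division by $X(z,0)$ maps $-\nabla^2+W$ unitarily onto $H$, and $X(z,M)$ onto $\chi(z,M^2)$. Zero is not an eigenvalue, so $S(\infty)=\infty$. Hence $\Phi$ is admissible and has the prescribed masses and decay constants.

\begin{thebibliography}{99}
\bibitem{Maldacena} J. M. Maldacena, Adv. Theor. Math. Phys. \textbf{2}, 231 (1998).
\bibitem{KKSS} A. Karch, E. Katz, D. T. Son, and M. A. Stephanov, Phys. Rev. D \textbf{74}, 015005 (2006).
\bibitem{MCV20} M. A. Martin Contreras and A. Vega, \emph{Non-linear Regge trajectories with AdS/QCD}, arXiv:2004.10286.
\bibitem{MCV25} M. A. Martin Contreras and A. Vega, \emph{Engineering confining dilatons: A WKB inverse problem in holographic QCD}, arXiv:2509.04956.
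\bibitem{MCFV} M. A. Martin Contreras, M. Fujita, and A. Vega, \emph{Confining potential in holographic bottom-up QCD from WKB}, arXiv:2501.01755.
\bibitem{Afonin} S. S. Afonin, \emph{Generalized soft wall model}, arXiv:1210.5210.
\bibitem{CK} D. Chelkak and E. Korotyaev, Ann. Henri Poincar\'e \textbf{8}, 1115 (2007).
\bibitem{Iso} M. A. Martin Contreras, A. Vega, and S. Diles, arXiv:2308.16007; M. A. Martin Contreras, S. Diles, and A. Vega, arXiv:2605.31280.
\bibitem{ET} J. Eckhardt and G. Teschl, Trans. Amer. Math. Soc. \textbf{365}, 3923 (2013).
\bibitem{HOS} K. Hashimoto, K. Ohashi, and T. Sumimoto, \emph{Deriving dilaton potential in improved holographic QCD from meson spectrum}, arXiv:2108.08091.
\bibitem{ZCM} Y. Zhang, X. Chen, and M. A. Martin Contreras, \emph{Heavy quarkonium spectrum and decay constants from a neural-network-based holographic model}, arXiv:2601.18133.
\bibitem{DM} H. Dym and H. P. McKean, \emph{Gaussian Processes, Function Theory, and the Inverse Spectral Problem} (Academic Press, 1976).
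\bibitem{Eichinger} B. Eichinger, J. Anal. Math. \textbf{153}, 519 (2024), arXiv:2204.05633.
\bibitem{LL} P. D. Lax and C. D. Levermore, Commun. Pure Appl. Math. \textbf{36}, 253 (1983).
\bibitem{Rakhmanov} E. A. Rakhmanov, Sb. Math. \textbf{187}, 1213 (1996).
\bibitem{BKMM} J. Baik, T. Kriecherbauer, K. T.-R. McLaughlin, and P. D. Miller, \emph{Discrete Orthogonal Polynomials: Asymptotics and Applications} (Princeton University Press, 2007).
\bibitem{Totik} V. Totik, \emph{Weighted Approximation with Varying Weight} (Springer, 1994).
\bibitem{sign} A. Karch, E. Katz, D. T. Son, and M. A. Stephanov, JHEP \textbf{04}, 066 (2011).
\bibitem{AAAE} S. S. Afonin, A. A. Andrianov, V. A. Andrianov, and D. Espriu, JHEP \textbf{04}, 039 (2004).
\bibitem{GL} I. M. Gelfand and B. M. Levitan, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{15}, 309 (1951).
\bibitem{Shubin} M. Shubin, J. Funct. Anal. \textbf{186}, 92 (2001).
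\end{thebibliography}

\end{document}
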